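# On the Complexity of Hop-Constrained Steiner Trees in Tree-Like Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Hoeksma, Megow, Nölke and Simon showed that a cheapest Steiner tree of depth at most $k$ can be found in time $n^{O(\omega k)}$ in metrics of treewidth $\omega$. We remove $k$ from the exponent of $n$ in two ways. First, we give an exact algorithm that, for polynomially bounded aspect ratio, takes time $(2^kn)^{O(\omega)}$ and also time $n^{O(\omega\log(k+1))}$. Second, for arbitrary weights and every $k$, we give a $(1+\varepsilon)$-approximation in time $n^{O(\omega\log(\omega/\varepsilon))}$ that respects the hop bound. Reductions from Clique match the exponents $\omega k$ for arbitrary weights and $\omega\log n$ for polynomial weights. In particular, the problem is NP-hard and W[1]-hard in $k$ already on tree metrics, which answers a question of Böhm et al.

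**Key words.** $k$-hop Steiner tree, treewidth, approximation scheme, parameterized complexity

## 1. Introduction

A cheap network may connect a terminal to the source only through a long sequence of links, each of which adds delay and may fail. Bounding the number of links leads to the *minimum-cost $k$-hop Steiner tree problem* ($k$-hop MŠT). The input is an $n$-point metric $(V,d)$, terminals $\mathcal X\subseteq V$, a root $r\in\mathcal X$ and an integer $k\ge1$. The task is to find a cheapest tree that contains $\mathcal X$ and in which every vertex is at most $k$ edges from $r$. Any two points $u,v$ may be joined, at cost $d(u,v)$. The case $\mathcal X=V$ is called $k$-hop MST.

We consider shortest-path metrics of positively weighted graphs of treewidth at most $\omega$. The main theorem of Böhm et al. [5] solves this case in time $n^{O(\omega k)}$. For unbounded $k$ they obtain polynomial time on paths. They ask whether the problem is fixed-parameter tractable in $k$ on trees, and whether their approximation schemes for bounded doubling and highway dimension need the one extra hop that they use.

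### 1.1. Further Related Work

In general metrics there is no approximation scheme even for $k=2$, unless P = NP [1]. Althaus et al. [2] solve $k$-hop MST exactly on hierarchically separated trees and deduce an $O(\log n)$-approximation. Kantor and Peleg [13] obtain a constant factor for every fixed $k$. For non-metric costs, Haeupler, Hershkowitz and Zuzic [12] give bicriteria approximations.

In the Euclidean plane, Laue and Matijević [14] give an approximation scheme with running time $(n/\varepsilon)^{O(k/\varepsilon)}$. Fakcharoenphol and Wongwattanakij [8] reduce the dependence of the exponent on $k$ to $\log k$ by storing one depth per distance scale, an idea related to Lemma 3.2 below. For bounded treewidth, we know of no earlier improvement on [5].

### 1.2. Our Results

Let $\Delta$ be the ratio of the largest to the smallest positive distance. In Section 3 we give an exact algorithm with running time
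$$\min\Big\{n^{O(\omega k)},\ \ (2^kn\Delta)^{O(\omega)},\ \ n^{O(\omega)}(k+1)^{O(\omega\log2\Delta)}\Big\}.$$
For fixed $\omega$ and polynomial $\Delta$, which includes all unweighted graphs, the problem is therefore fixed-parameter tractable in $k$, polynomial for $k=O(\log n)$, and quasi-polynomial for all $k$. The algorithm of [5] records which vertices are used across a separator. Ours records how many connections of each depth cross it, and an exchange argument leaves few possibilities for these numbers.

In Section 4 we drop all assumptions on $\Delta$ and $k$. We give a deterministic polynomial-time approximation scheme for bounded treewidth that respects the hop bound. For doubling metrics, this removes both the extra hop and the restriction to constant $k$ from the scheme in [5].

In Section 5 we give two reductions from $\kappa$-Clique to $k$-hop MST. The first has $\omega k=O(\kappa)$. It shows that the dependence on $\Delta$ in the second bound above is unavoidable even on trees, unless FPT = W[1]. The second has $\kappa=\Theta(\omega\log n)$, for any $\omega\ge10$, and uses integer weights at most $n$. It matches our quasi-polynomial bound. Under the Exponential Time Hypothesis both exponents are thus optimal (cf. [6]). Recently announced satisfiability algorithms call that hypothesis into question (see [4]), so we state both results as unconditional reductions.

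We borrow several ideas. Labelings and anchors come from [5], and depth-indexed flows are standard in integer programs for the problem [11]. Section 4 combines the up-down paths of contraction hierarchies [10] with patching in the spirit of Arora [3].

## 2. Preliminaries

Let $G=(V,E)$ induce $d$, let OPT be the optimal cost, and assume $k\le n$. Logarithms are binary, $[k]=\{1,\dots,k\}$, and running times count arithmetic operations.

A *labeling* is a map $\ell:V\to\{0,\dots,k,\infty\}$ that is finite on $\mathcal X$ and zero exactly at $r$. Write
$$S_i=\{v:\ell(v)\le i\},\qquad d_i(v)=d(v,S_i).$$
A vertex $v$ with $\ell(v)=i\in[k]$ *pays* $d_{i-1}(v)$, and its *anchor* is a closest vertex of $S_{i-1}$. The cost of $\ell$ is the total payment. Joining vertices to their anchors gives a $k$-hop Steiner tree of this cost. Conversely, the depths in a $k$-hop Steiner tree form a labeling that costs no more than the tree. So the cheapest labeling costs OPT.

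Suppose every ordered pair of distinct vertices carries a vector $f(u,v)\in\mathbb N^k$. We call the coordinates *levels*. The *load* of $v$ is $y(v)=\sum_uf(u,v)$. The *balance* of $v$ is $\sum_u(f(u,v)-f(v,u))$, with all coordinates $i>\ell(v)$ set to zero. We call $f$ a *flow for $\ell$* if the balance of every $v$ is the $\ell(v)$-th unit vector, understood as zero when $\ell(v)\in\{0,\infty\}$. Its cost is $\sum_{i,u,v}f_i(u,v)d(u,v)$.

**Lemma 2.1.** *A labeling costs at most as much as any flow for it.*

*Proof.* The function $d_{i-1}$ is 1-Lipschitz and vanishes on the vertices with label less than $i$. Hence
$$\sum_{u,v}f_i(u,v)d(u,v)\ge\sum_{u,v}f_i(u,v)\big(d_{i-1}(v)-d_{i-1}(u)\big)=\sum_{v:\,\ell(v)=i}d_{i-1}(v).$$
Now sum over $i$. ∎

A *route* for a vertex $v$ with label $i\in[k]$ is a sequence of distinct vertices that ends in $v$ and has its first vertex, and no other, in $S_{i-1}$. Choose a route for every such $v$ and send one unit of level $\ell(v)$ along it. This gives a flow whose load entries are at most $n$.

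## 3. Metrics of Bounded Treewidth

**Theorem 3.1.** *On metrics of treewidth $\omega$, $k$-hop MŠT can be solved exactly in time $(nM)^{O(\omega)}$, where*
$$M=\min\Big\{n^k,\ \Delta\binom{k+s}{s}\Big\},\qquad s=\lfloor\log\Delta\rfloor+2.$$

The bounds in Section 1.2 follow from $\binom{k+s}{s}\le\min\{2^{k+s},(k+1)^s\}$.

### 3.1. Loads in an optimal solution

Fix an optimal labeling $\ell$. For each $v$ with $\ell(v)=i\in[k]$, let $Q_v$ be a shortest path in $G$ from $S_{i-1}$ to $v$. It is a route, and its prefix up to a vertex $u$ has length $d_{i-1}(u)$. These routes give a flow of cost OPT. Let $y$ denote its loads.

**Lemma 3.2.** *Let $u\in V$ and $0<\alpha\le\beta$. Let $I$ be a set of levels $i$ with $y_i(u)>0$ and $\alpha\le d_{i-1}(u)\le\beta$. Then*
$$|I|\le2+\log(\beta/\alpha)\qquad\text{and}\qquad\prod_{i\in I}(y_i(u)+1)\le2(n+1)\beta/\alpha.$$

*Proof.* We first show that, for every $i\in[k]$,
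$$\sum_{j>i}y_j(u)\,d_{j-1}(u)\le d_{i-1}(u).\tag{1}$$
If $\ell(u)\le i$, the left side is zero. Otherwise lower the label of $u$ to $i$, so that $u$ pays $d_{i-1}(u)$. Each route $Q_v$ of level $j>i$ that enters $u$ yields a saving of at least $d_{j-1}(u)$: either $v=u$ and its old payment disappears, or $v$ can now be anchored at $u$. No other payment increases. Optimality gives (1).

Let $I=\{i_1<\dots<i_m\}$. We may assume $m\ge2$. Put $T_a=\sum_{b\ge a}y_{i_b}(u)d_{i_b-1}(u)$. By (1), we have $T_2\le\beta$, and $T_a\ge(y_{i_a}(u)+1)T_{a+1}$ for $a<m$. Also $T_m\ge(y_{i_m}(u)+1)\alpha/2$. Therefore
$$2^{m-1}\le\prod_{a=2}^m(y_{i_a}(u)+1)\le2\beta/\alpha.$$
Finally, $y_{i_1}(u)\le n$. ∎

### 3.2. The dynamic program

We describe the program in the generality needed for Section 4. In time $2^{O(\omega)}n^{O(1)}$, compute a tree decomposition $T$ of $G$ with polynomially many nodes, maximum degree three, and bags of size at most $w=O(\omega)$ [7, Chapter 7].

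A *piece* is a subtree $P$ of $T$ with at most three neighboring nodes outside $P$. There are $n^{O(1)}$ pieces. Let $V(P)$ be the set of vertices all of whose bags lie in $P$, and let $\partial P$ be the union of the bags of the neighboring nodes. These two sets are disjoint, and every neighbor of $V(P)$ in $G$ lies in $V(P)\cup\partial P$.

We may *split* $P$ at a node $t\in P$ if all components $P_j$ of $P-t$ are pieces. They are then the *children* of $P$. Let $N(P)$ be the part of $V(P)$ in the bag of $t$. Then $V(P)$ is the disjoint union of $N(P)$ and the sets $V(P_j)$, and $\partial P_j\subseteq N(P)\cup\partial P$.

A *hierarchy* is obtained by splitting $T$ and, recursively, all resulting pieces. In a hierarchy, each vertex $v$ lies in $N(P)$ for exactly one piece $P=P(v)$. We have $v\in V(P')$ exactly when $P'$ is $P(v)$ or an ancestor of it. If $v\in\partial P'$, then $P(v)$ is a proper ancestor of $P'$.

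The *shortcut graph* of the hierarchy is the union of the cliques on the sets $N(P)\cup\partial P$. Each of its edges $uv$ *belongs* to exactly one piece $P$, in the sense that $u,v\in N(P)\cup\partial P$ and at least one of them lies in $N(P)$. Indeed, if both lie in $\partial P$ we can pass to the parent, and the piece in question must be the lower of $P(u)$ and $P(v)$.

The shortcut graph contains $G$. To see this, name the ends of an edge $uv$ of $G$ so that $P(v)$ is not a proper descendant of $P(u)$. Then $v\in N(P(u))\cup\partial P(u)$.

Let $\mathcal F\subseteq\mathbb N^k$ be a finite, downward closed set, given as a list. Let $\mathcal F-\mathcal F$ be its set of differences. A *cell* of the program consists of a piece $P$ and, for each $u\in\partial P$, a label and a vector $x_u\in\mathcal F-\mathcal F$. It stores the cheapest *partial solution* found for it. This consists of labels on $V(P)$ and vectors on the pairs in $V(P)\cup\partial P$ that meet $V(P)$, such that every vertex of $V(P)$ has its required balance and every $u\in\partial P$ has balance $x_u$. Labels are always finite on terminals and zero exactly at $r$.

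We process the pieces in order of size. For a piece $P$, we try every split and every assignment of labels to $N(P)\cup\partial P$. We then make the following choices one after another:

- for each of the at most three children, a cell with matching labels;
- for each ordered pair in $N(P)\cup\partial P$ that meets $N(P)$, a vector from $\mathcal F$.

After each choice we keep one cheapest combination for each tuple of accumulated balances on $N(P)\cup\partial P$. Tuples with an entry outside $\mathcal F-\mathcal F$ are discarded. At the end, the combinations with the required balances on $N(P)$ are the candidates for the cells of $P$. The output is the labeling stored in the single cell of $T$.

### 3.3. Analysis of the dynamic program

**Lemma 3.3.** *The program runs in time $(n|\mathcal F|)^{O(\omega)}$. Suppose some labeling has a flow $f$ whose loads lie in $\mathcal F$ and which uses only edges of the shortcut graph of some hierarchy. Then the output costs at most as much as $f$.*

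*Proof.* The time bound follows from $|N(P)\cup\partial P|\le4w$. Costs and balances are additive, so every stored object is a partial solution. For $T$ it is a labeling with a flow, and Lemma 2.1 applies.

Restrict $f$ to any set of pairs. At a vertex $u$, the resulting inflow is at most $y(u)$ in every coordinate. The same holds for the outflow in the coordinates $i\le\ell(u)$. Hence the resulting balance lies in $\mathcal F-\mathcal F$. Also $f(u,v)\le y(v)$, so $f(u,v)\in\mathcal F$.

Thus no tuple arising from $f$ along its hierarchy is discarded. By induction from the bottom of the hierarchy, the cell that $f$ induces for a piece $P$ stores a solution costing at most the part of $f$ on the edges belonging to $P$ and its descendants. Taking $P=T$ proves the lemma. ∎

*Proof of Theorem 3.1.* Put $Y=2(n+1)\Delta$. Let $\mathcal F$ consist of the vectors $y\in\{0,\dots,n\}^k$ with at most $s$ nonzero entries and $\prod_i(y_i+1)\le Y$. This set is downward closed, and it can be listed by backtracking in time $|\mathcal F|n^{O(1)}$. By Lemma 3.2 it contains all loads of the flow from Section 3.1. That flow uses only edges of $G$. A hierarchy exists: root $T$ and always split at the top node. So the output is optimal by Lemma 3.3.

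It remains to bound $|\mathcal F|$. There are at most $\binom{k+s}{s}$ possible supports. For each $m$, at most $Y^2$ tuples of $m$ integers greater than one have product at most $Y$. This follows by induction on $m$ from $\sum_{j\ge2}(Y/j)^2\le Y^2$. Hence $|\mathcal F|\le\min\{(n+1)^k,\,Y^2\binom{k+s}{s}\}=(nM)^{O(1)}$. ∎

## 4. Approximation Schemes with Hard Hop Constraints

**Theorem 4.1.** *Let $0<\varepsilon\le1/2$. On metrics of treewidth $\omega$, for every $k$, a $k$-hop Steiner tree of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $n^{O(\omega\log(\omega/\varepsilon))}$, and also in time $(2^kn/\varepsilon)^{O(\omega)}$.*

### 4.1. Bounded Treewidth

Keep the optimal labeling $\ell$ and the paths $Q_v$ from Section 3.1. Many levels may pass through one vertex. We let the long connections bypass it along shortcuts, and we absorb the short ones by lowering its label. By Lemma 3.2, few levels remain. The hierarchy will depend on the optimal solution, which Lemma 3.3 permits.

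For a piece $P$, let $\lambda(P)$ be the largest length of a path $Q_v$ with an end in $V(P)$, or zero if there is none. Given a hierarchy, put $\lambda(u)=\lambda(P(u))$.

**Lemma 4.2.** *Some hierarchy satisfies $\sum_{u\in V}\lambda(u)\le4w\cdot\mathrm{OPT}$.*

*Proof.* Suppose $P$ has at most two neighbors. Take a path attaining $\lambda(P)$ and an end of it in $V(P)$, and split at a node whose bag contains this end. If $\lambda(P)=0$, split anywhere. Every child has at most three neighbors, and at most one child has three.

If $P$ has three neighbors, split at their median in $T$, which lies in $P$. Then every child has at most two neighbors.

In a split of the first kind, the chosen end lies in $N(P)$. So each path is chosen at most twice, and the values $\lambda(P)$ of these pieces sum to at most $2\,\mathrm{OPT}$. The pieces of the second kind have distinct parents of the first kind, and $\lambda$ does not increase from parent to child. Thus $\sum_P\lambda(P)\le4\,\mathrm{OPT}$. Finally, $|N(P)|\le w$. ∎

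Fix this hierarchy. For a path $Q$ in $G$, let $Q^+$ be the subsequence of those vertices $u$ for which $V(P(u))$ contains an end of $Q$. It includes both ends.

**Lemma 4.3.** *Consecutive vertices of $Q^+$ are adjacent in the shortcut graph.*

*Proof.* Let $u,u'$ be consecutive in $Q^+$. If they are consecutive in $Q$, they are adjacent in $G$. Otherwise choose $z$ strictly between them on $Q$ such that $P=P(z)$ is inclusion-maximal. Since $z\notin Q^+$, the set $V(P)$ contains no end of $Q$. Hence $u\notin V(P)$, as otherwise $V(P(u))\subseteq V(P)$.

Walk along $Q$ from $z$ towards $u$. The first vertex outside $V(P)$ lies in $\partial P$, so its piece strictly contains $P$. By the choice of $z$, this vertex is $u$. In the same way $u'\in\partial P$, and $\partial P$ is a clique. ∎

*Proof of Theorem 4.1.* Put $\delta=\varepsilon/(4w)$. Throughout, $d_i$ refers to $\ell$. Since $Q_v$ is a shortest path, passing to $Q_v^+$ preserves the length of the prefix up to each retained vertex.

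Call a level $i$ *active at $u$* if $u$ is a vertex other than the first of some $Q_v^+$ with $\ell(v)=i$. In that case
$$y_i(u)>0,\qquad i\le\ell(u),\qquad d_{i-1}(u)\le\lambda(u).$$
The last inequality holds because $Q_v$ has an end in $V(P(u))$. Let $\ell'(u)$ be the least level $i$ active at $u$ with $d_{i-1}(u)\le\delta\lambda(u)$. If there is none, let $\ell'(u)=\ell(u)$. Then $\ell'$ is a labeling and $\ell'\le\ell$.

We construct a route for each $u$ with $\ell'(u)=i\in[k]$. If $i=\ell(u)$, start with $Q_u^+$. Otherwise start with the prefix up to $u$ of a sequence $Q_v^+$ that makes $i$ active at $u$. This prefix has length at most $\delta\lambda(u)$. In both cases the first vertex has $\ell'$-label less than $i$. Delete everything before the last vertex with this property.

These routes give a flow for $\ell'$ in the shortcut graph. By Lemma 4.2, it costs at most
$$\mathrm{OPT}+\delta\sum_u\lambda(u)\le(1+\varepsilon)\mathrm{OPT}.$$

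If this flow enters a vertex $z$ at level $i$, then $i$ is active at $z$ and $i\le\ell'(z)$. Every active level $i<\ell'(z)$ satisfies $\delta\lambda(z)<d_{i-1}(z)\le\lambda(z)$. By Lemma 3.2, the new load of $z$ therefore has at most $3+\log(1/\delta)$ nonzero entries. Let $\mathcal F$ consist of all vectors in $\{0,\dots,n\}^k$ with this property. Then $|\mathcal F|=n^{O(\log(1/\delta))}$, and Lemma 3.3 gives the first running time.

For the second, let $L=\max_{x\in\mathcal X}d(r,x)$, which we may assume positive. Then $L\le\mathrm{OPT}\le nL$. Cap each edge weight at $3nL$ and round it up to a multiple of $\varepsilon L/n^2$. Distances grow by at most $\varepsilon L/n$, so the new optimum is at most $\mathrm{OPT}+\varepsilon L<3nL$. New distances below $3nL$ are at least the old ones. The new aspect ratio is $O(n^4/\varepsilon)$, and Theorem 3.1 applies. ∎

### 4.2. Bounded Doubling Dimension

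We use the following theorem of Talwar [15], in the form given in [9, Section 2]. Given a metric of doubling dimension $D$ and aspect ratio $\Delta$, one can sample in polynomial time a graph on the same points with treewidth $(D\log\Delta/\varepsilon)^{O(D)}$. In this graph no distance shrinks, and each distance grows by a factor of at most $1+\varepsilon$ in expectation.

**Corollary 4.4.** *For fixed doubling dimension, fixed $\varepsilon>0$ and arbitrary $k$, a $k$-hop Steiner tree of expected cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in quasi-polynomial time.*

*Proof.* Assume $\varepsilon\le1/2$ and define $L$ as above. Discard the points farther than $nL$ from $r$, which no optimal tree uses. Take an $(\varepsilon L/n)$-net of the rest. It has bounded doubling dimension and aspect ratio at most $2n^2/\varepsilon$. Embed the net, and attach each other point as a leaf to its nearest net point, at their original distance.

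The resulting graph has polylogarithmic treewidth and shrinks no distance. The expected distance of $u$ and $v$ in it is at most $(1+\varepsilon)d(u,v)+5\varepsilon L/n$. So its expected optimum is at most $(1+6\varepsilon)\mathrm{OPT}$. Apply Theorem 4.1 and rescale $\varepsilon$. ∎

## 5. Lower Bounds

Let $F$ be a graph with at least one edge, and let $2\le\kappa\le|V(F)|$. An instance of $k$-hop MST with a budget is *equivalent* to $(F,\kappa)$ if the budget can be met exactly when $F$ has a clique of size $\kappa$.

**Theorem 5.1.** *Given $(F,\kappa)$ and $\omega\ge1$, one can construct in polynomial time an equivalent instance with treewidth at most $\omega$ and $k=4\lceil2\kappa/\omega\rceil+3$. In particular, $k$-hop MST on tree metrics is NP-hard, and W[1]-hard with parameter $k$.*

So an algorithm with running time $f(\omega,k)\,n^{o(\omega k)}$ would solve Clique in time $f'(\kappa)|V(F)|^{o(\kappa)}$. This holds even if the algorithm works only for one fixed $\omega$.

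**Theorem 5.2.** *Given $(F,\kappa)$ and $\omega\ge10$, one can construct in time $2^{O(\kappa/\omega)}|V(F)|^{O(1)}$ an equivalent instance with treewidth at most $\omega$ whose edge weights are integers no larger than its number $n$ of vertices.*

This reduction is polynomial for $\kappa=\omega\lceil\log|V(F)|\rceil$. For a concrete consequence, take a 3-coloring instance on $\nu$ vertices and divide them evenly into $\kappa=\lceil\sqrt\nu\rceil$ groups. Let the vertices of $F$ be the proper colorings of the groups, with edges between compatible colorings of different groups. Then $n=2^{O(\sqrt\nu)}$. Hence time $n^{O(\log^\gamma n)}$ on the instances of Theorem 5.2 would give time $2^{O(\nu^{(1+\gamma)/2})}$ for 3-coloring. A fully polynomial-time approximation scheme for treewidth ten would give time $2^{O(\sqrt\nu)}$.

### 5.1. Clients

An *extended instance* consists of a graph $G_0$ with positive integer weights in which all vertices are terminals, a root, a hop bound $k=2K+3$, and a list of *clients*. A client has *sites* $z_1,\dots,z_q\in V(G_0)$, not necessarily distinct, with $q\le4$. It also has a nonempty *menu* $A\subseteq\{0,\dots,K\}^q$. Under a labeling it pays
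$$\min_{h\in A}\sum_{j=1}^qd_{h_j}(z_j),$$
and this is added to the cost.

**Lemma 5.3.** *An extended instance with integer budget $B$ can be transformed, in time polynomial in its size and $k$, into a $k$-hop MST instance with a budget and the same answer. The new graph arises by attaching a gadget to the sites of each client, using weights at most $2(B+1)$. A gadget becomes a forest after deleting $q$ of its vertices. For $q=1$ it is a tree attached by one edge.*

*Proof.* Let $L=B+1$. For a client, create *hubs* $v_1,\dots,v_q$ and join $v_j$ to $z_j$ by an edge of length $L$. Call $g\in\{0,\dots,K+1\}^q$ *forbidden* if no $h\in A$ satisfies $g\le h$. For each forbidden $g$, create a vertex $c_g$. Join it to each $v_j$ by a new path with $K+2-g_j$ edges, and attach to it a pendant path with $K+1$ edges. All edges of these paths have length $2L$.

The *base* of a hub is $L$, and that of any other gadget vertex is $2L$. The new budget is $B$ plus the sum of all bases.

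Suppose the extended instance has a labeling of cost at most $B$. If a client chooses $h\in A$, give $v_j$ the label $h_j+1$. Label the inner vertices of the paths consecutively from the hubs. For each forbidden $g$, some $j$ has $h_j+1\le g_j$. Through this hub, $c_g$ gets a label at most $K+2$, and its pendant path gets labels at most $k$. This meets the new budget.

Conversely, take a tree within the new budget and label it by depth. Every gadget vertex pays at least its base, which is the length of its shortest edge. So no gadget vertex exceeds its base by $L$ or more, and every vertex of $G_0$ pays less than $L$. It follows that vertices of $G_0$ are anchored within $G_0$, each hub is anchored in $G_0$ through its site, and every other gadget vertex is anchored at a neighbor.

Following anchors from the end of the pendant path of $c_g$, we thus reach a hub $v_j$ with $\ell(v_j)\le g_j$. Hence the vector with entries $\min\{\ell(v_j)-1,K+1\}$ is not forbidden. So some $h\in A$ has $\ell(v_j)-1\le h_j$ for all $j$. The hubs therefore exceed their bases by at least the payment of the client, and the labeling restricted to $G_0$ costs at most $B$. ∎

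### 5.2. Arbitrary Weights

*Proof of Theorem 5.1.* We may assume $\omega\le2\kappa$. We first express Clique as a minimization problem, and then realize its terms in a graph.

**Encoding the clique.** Number the pairs $(x,v)\in[\kappa]\times V(F)$ by $j=1,\dots,J$. Give pair $j$ the code $j+2Jj^2$, and let $N$ be the largest code. The codes form a Sidon set: the difference of two distinct codes determines $j-j'$ by reduction modulo $2J$, and then $j+j'$. Put $\psi(z)=0$ if $z$ is the difference of the codes of some $(x,v)$ and $(x',v')$ with $vv'\in E(F)$, and $\psi(z)=1$ otherwise.

For each $x\in[\kappa]$, take a variable $y_x$ ranging over the codes of the pairs $(x,\cdot)$ and a variable $\bar y_x$ ranging over $\{0,\dots,N\}$. With $e_x=y_x+\bar y_x-N$, put
$$\Phi=\sum_{x<x'}\Big(\psi(y_x-y_{x'})+2y_{x'}e_x+(2N+1)e_x^2\Big).$$
A summand is at least one if $e_x\ne0$, and equals $\psi(y_x-y_{x'})$ otherwise. So $\min\Phi=0$ if $F$ has a $\kappa$-clique, and $\min\Phi\ge1$ otherwise.

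Expand $\Phi$ and substitute $2yy'=y^2+y'^2-(y-y')^2$ in each product of distinct variables. The function $\psi(z)-z^2$ is concave on the integers. So $\Phi$ is a sum of convex quadratics in single variables, with integer coefficients, and of integer-valued concave functions of differences of two variables.

On $\{-N,\dots,N\}$, such a concave function $\varphi(z)$ equals an integer affine function plus $\sum_{|t|<N}m_t\min\{z,t\}$, where $m_t=2\varphi(t)-\varphi(t-1)-\varphi(t+1)\ge0$. Moreover, $\min\{y-y',t\}=\min\{y,y'+t\}-y'$.

Put $K=2\lceil2\kappa/\omega\rceil$ and $W=2\omega K(N+1)^2$. We obtain
$$W\Phi=\text{const}+\sum_yg_y(y)+\sum_{(y,y',t)\in\mathcal M}\min\{y,y'+t\}.\tag{2}$$
Here $\mathcal M$ is a multiset of polynomial size, $|t|\le N$, and each $g_y$ is a convex quadratic with even, polynomially bounded coefficients. For each pair of variables we may prescribe which one comes first.

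**The graph.** Create $\omega$ *centers*. Assign the $2\kappa$ variables to distinct pairs $(u,i)$, where $u$ is a center and $i<K$ is odd. Every other pair $(u,i)$ with $0\le i\le K$ gets a dummy variable with domain $\{0\}$. Denote the variable of $(u,i)$ by $y_{u,i}$.

Let $\nu$ be the number of vertices below, and $\mu$ the number of vertices and clients together. Neither depends on the edge lengths. Put $D_i=N(100\mu)^{K+1-i}$. All clients have one site, and we write $(z,h)$ for a client that pays $d_h(z)$.

Join $r$ to each center by an edge of length $D_0$. For $i\in[K]$, attach to $u$ a path, the *leg* $(u,i)$. It has one vertex at distance $D_i+y$ from $u$ for each value $y$ of $y_{u,i}$, and we call $y$ the *position* of this vertex. For each term $\min\{y_{u,i},y_{u',j}+t\}$ of (2), ordered so that $i\le j$, add one of the following.

- **(A)** If $u=u'$: a leaf $a$ at $u$ with edge length $R=D_i-D_{i+1}-D_j+t$, and clients $(a,i+1)$ and $(a,j+1)$.
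- **(B)** If $u\ne u'$ and $i=j$: a path $u,b,u'$ with lengths $2D_0$ and $2D_0+t$, and a client $(b,j+1)$.
- **(C)** If $u\ne u'$ and $i<j$: a path $u,a,b,u'$ with lengths $R=D_i-D_{i+1}-D_j$, $2D_0$ and $2D_0+t$, and clients $(a,i+1)$ and $(b,j+1)$.

Call $a$ a *satellite* of $u$ with index $i$. Note that $j\ge i+2$ and $D_i/2\le R\le D_i$ in (A) and (C).

On each leg $(u,i)$, place at least $25\nu$ clients of the form $(z,i)$. For a non-dummy variable, place them so that their total distance to position $y$ is $g(y)-2y$ plus a constant, where $g$ is the quadratic of this variable in (2). This is possible because the slopes of $g(y)-2y$ between consecutive positions are nondecreasing even integers. At each inner position, put half as many clients as the increase in slope there. At each end put at least $25\nu$ clients, choosing the difference of these two numbers so that the first slope is correct.

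Deleting all centers but one leaves a forest, so the treewidth is at most $\omega$. The number $\mu$ and the bit lengths of all weights are polynomial.

Fix a center $u$. Let $Z_i$ consist of $u$, its legs $(u,j)$ with $j\ge i$, and its satellites of index at least $i$. All of $Z_i$ lies within $2D_i$ of $u$, and every edge leaving $Z_i$ has length at least $D_{i-1}/2$.

**Claim.** *In an optimal labeling, for each $i\in[K]$, exactly one vertex of $Z_i$ has label at most $i$. It has label $i$ and lies on leg $(u,i)$.*

We use induction on $i$. So $Z_i$ has no label below $i$, and $S_{i-1}$ has a vertex within $2D_{i-1}$ of $u$. For $i=1$, that vertex is $r$.

Suppose no vertex of $Z_i$ has label $i$. Give this label to a vertex of leg $(u,i)$, which then pays at most $3D_{i-1}$. Each of the at least $25\nu$ clients of the leg saves at least $D_{i-1}/2-N$, contradicting optimality.

Suppose two vertices $z,z'\in Z_i$ have label $i$. Raise the label of $z'$ to $k$. This removes a payment of at least $D_{i-1}/2$. Using $z$ in place of $z'$, and anchoring $z'$ at $z$, adds at most $4\mu D_i<D_{i-1}/2$. This is again a contradiction.

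Finally, suppose the unique vertex $z\in Z_i$ with label $i$ is not on the leg. Give label $i$ to a vertex $p$ of the leg, and label $i+1$ to $z$. Only $S_i$ loses a vertex, and $d(p,z)\le4D_i$. There are at most $3\nu$ vertices and clients of (A)–(C), so their total payment grows by at most $12\nu D_i$. Clients of other legs are not harmed, since those that use $S_i$ belong to other centers and are closer to $r$ than to $z$. Each client of leg $(u,i)$ saves at least $D_i-N\ge D_i/2$, which is more than $12\nu D_i$ in total. This proves the claim.

**The cost of an optimal labeling.** Set $y_{u,i}$ to the position of the vertex given by the claim. Then $d_i(u)=D_i+y_{u,i}$ for $0\le i\le K$. The vertex chosen on leg $(u,i)$ pays $d_i(u)+d_{i-1}(u)$. Each non-dummy variable occurs twice in these payments. Together with the leg clients, they therefore amount to $\sum_yg_y(y)$ plus a constant. Each center pays at least $D_K$.

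Now consider a term of (2), and write $y=y_{u,i}$ and $y'=y_{u',j}$. A satellite $a$ has $\ell(a)\ge i+1$ by the claim. For $h<\ell(a)$ we have $d_h(a)=R+d_h(u)$, since its second edge, if any, is longer than $d(a,r)$. A vertex $b$ and its client together pay at least $d(b,S_j\setminus\{b\})$. This is clear if $\ell(b)\le j+1$, and otherwise they pay at least $4D_0-2N\ge d(b,r)$.

*Case (A).* If $\ell(a)=i+1$, the payment is $R+D_i+y$. If $i+1<\ell(a)\le j+1$, it is at least
$$(R+d_j(u))+(R+D_{i+1})=R+D_i+y'+t.$$
If $\ell(a)>j+1$, it is at least $3R+D_{i+1}$, which is larger still.

*Case (B).* The payment is at least $2D_0+D_i+\min\{y,y'+t\}$.

*Case (C).* Suppose $\ell(a)\le j$. Then $b$ and its client pay at least $2D_0$. The satellite and its client pay $R+D_i+y$ if $\ell(a)=i+1$, and at least $2R+D_{j-1}+D_{i+1}\ge R+D_i+y$ otherwise. Now suppose $\ell(a)>j$. Then the satellite and its client pay at least $2R+D_{i+1}=R+D_i-D_j$. Since $R\ge2N$, the vertex $b$ and its client pay at least $2D_0+t+D_j+y'$. Either way, the total is at least $R+D_i+2D_0+\min\{y,y'+t\}$.

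By (2), these bounds sum to $C+W\Phi$, where $C$ is an integer computable from the construction.

Conversely, take any values of the variables. Give label $i$ to the corresponding vertex of each leg $(u,i)$, label $K+1$ to the centers and all other leg vertices, and label $j+1$ to each vertex $b$. A satellite gets label $i+1$ if $y\le y'+t$. Otherwise it gets label $j+1$ in (A) and label $K+2$ in (C). This attains all the bounds above. The unchosen leg vertices pay at most $N$ each, which is less than $W$ in total.

Hence the budget $C+W-1$ can be met exactly when $\min\Phi=0$. Lemma 5.3 removes the clients without increasing the treewidth. ∎

### 5.3. Polynomial Weights

The previous reduction stores a value in a distance, and it needs a polynomial gap between consecutive scales. We now store a value in a pair of labels with fixed sum. A constant gap then suffices.

Let $V(F)=\{0,\dots,N\}$ and $m\ge1$. For $t\in[m]$ put
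$$D_t=10^{4(m-t)},\qquad\eta_t=100D_t,\qquad a_t=(N+20)10^{4(t-1)}.$$
The product $\Lambda=a_t\eta_t$ does not depend on $t$. Let $K=2a_m$, and for $x\in V(F)$ put
$$h_t(x)=(a_t+1+x,\ a_t+1+N-x).$$

A *station* has two centers $u,\bar u$ and $m$ *tracks*. Track $t$ is a path from $p_t$ to $\bar p_t$ with $2a_t+N$ edges of length $\eta_t$. There are edges $up_t$ and $\bar u\bar p_t$ of length $D_t$. For each $x\in V(F)$, the vertex that is $a_t+x$ edges from $p_t$ is joined to $r$ by an edge of length $2\eta_t$. The graph $G_0$ will consist of disjoint stations attached to $r$. Centers and track ends are at distance at least $\Lambda$ from $r$, and $d(u,\bar u)\ge2\Lambda$.

Track $t$ is *pinned* by a labeling if $(\ell(p_t),\ell(\bar p_t))\le h_t(x)$ for some $x$. A *probe* of track $t$ with value $x$ pays $d_h(u)+d_{\bar h}(\bar u)$, where $(h,\bar h)=h_t(x)$.

**Lemma 5.4.** *Suppose each track $t$ of a station has $c_t\le3$ probes with given values. Put*
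$$\beta=2+\sum_t\big((2a_t+N+2)\eta_t+2c_tD_t\big).$$
*If all tracks are pinned, the vertices of the station and the probes together pay at least $\beta$. Equality can be attained with pinned tracks if and only if, on each track, all probes have the same value.*

*Proof.* Suppose the probes of each track $t$ have a common value $x$. Give label 1 to the neighbor of $r$ corresponding to $x$, and label the track consecutively in both directions. Give the centers label $k$. This pins all tracks and costs at most $\beta$.

Now suppose all tracks are pinned and the total payment is at most $\beta$. A shortest path from a vertex to its anchor never has $r$ as an inner vertex, since $r$ would be a closer anchor. In particular, all anchors lie in the station or equal $r$.

Give the inner vertices of track $t$ the *base* $\eta_t$, and all other vertices and all probes the base zero. The *excess*, payment minus base, is nonnegative. Its total is at most $2+\sum_t(3\eta_t+2c_tD_t)$. We show by induction on $t$ that the probes of track $t$ agree, and that this track and its probes have excess at least $3\eta_t+2c_tD_t$. Since each center pays at least one, the lemma follows.

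Fix $t$ and drop it from $a_t,\eta_t,p_t,\bar p_t$. Let $I$ be the set of inner vertices of track $t$. Let $Y$ consist of $p,\bar p,u,\bar u$ and all later tracks. By induction, the excess of $I\cup Y$ and of the probes of track $t$ is at most
$$2+\sum_{j\ge t}3.06\,\eta_j<3.1\,\eta.\tag{3}$$
So every vertex of $I\cup Y$ pays less than $4.1\eta$. Its anchor lies in $I\cup Y\cup\{r\}$, because earlier tracks are at distance at least $100\eta$.

Call $v$ *left* if $\ell(v)\le2a$ and $d(v,u)<0.1\eta$. Define *right* in the same way using $\bar u$. Such vertices lie in $Y$. Since the track is pinned, $p$ is left and $\bar p$ is right.

The *chain* of a left or right vertex $v$ is the tree path from $r$ to $v$, without $r$. It has at most $2a$ vertices. By (3) and $a\ge20$, they pay less than $2\Lambda+3.1\eta<2.2\Lambda$ in total. Those in $Y$ pay less than $2\Lambda/10^4+3.1\eta<\Lambda/4$ in total.

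The first vertex of the chain lies in $I$. Otherwise, the initial part of the chain in $Y$ stays within $\Lambda/4$ of $r$, so it does not contain $v$. The next vertex lies in $I$ and reaches its anchor through $p$ or $\bar p$. It pays at least $3\Lambda/4>4.1\eta$, which is impossible. Call the first vertex the *entry* of the chain. It pays at least $2\eta$, so its excess is at least $\eta$.

Call the successor of the last vertex in $I$ the *exit* of the chain. It lies within $\Lambda/4$ of $v$. Its excess is also at least $\eta$. Indeed, either it is $p$ or $\bar p$ and has base zero, or it pays at least $\eta+D_t$ and has base at most $D_t/100$.

The entries, the exits of left vertices and the exits of right vertices form three disjoint nonempty sets. By (3), each consists of a single vertex, say $o$, $e$ and $\bar e$. The vertex $o$ pays less than $2.1\eta$, so it is a neighbor of $r$. Let $x$ be the value corresponding to it.

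Trace the chain of a left vertex from $r$ along shortest paths. This walk never comes within $0.3\Lambda$ of $\bar u$, since its length would then exceed $0.7\Lambda+1.6\Lambda$. So it avoids $\bar e$ and $\bar p$. Its part from $o$ to $e$ also avoids $r$. That part therefore reaches $p$ and has length at least $(a+x)\eta$.

Suppose $j$ chain vertices follow $o$, up to and including $e$. Their bases sum to at most $(j-1)\eta+\eta/10^4$. Their excesses sum to less than $1.1\eta$, by (3) and because $o$ and $\bar e$ are not among them. Hence $j\ge a+x$, and $\ell(e)\ge a+1+x$. Symmetrically, $\ell(\bar e)\ge a+1+N-x$.

Thus every left $v$ and right $\bar v$ satisfy $(\ell(v),\ell(\bar v))\ge h_t(x)$, with equality only if $(v,\bar v)=(e,\bar e)$. All vectors $h_t(\cdot)$ have the same coordinate sum. Since the track is pinned, we get $(p,\bar p)=(e,\bar e)$.

By (3), a probe of track $t$ pays less than $0.1\eta$. If its value is $x'$, it is therefore served by a left and a right vertex with labels at most $h_t(x')$. So $x'=x$, these vertices are $p$ and $\bar p$, and the probe pays $2D_t$. Together with $o,p,\bar p$, this gives the required excess. ∎

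*Proof of Theorem 5.2.* Put $\rho=\min\{\kappa,\lfloor(\omega-6)/4\rfloor\}$ and $m=\lceil\kappa/\rho\rceil=O(1+\kappa/\omega)$. Arrange stations in $\rho$ rows and $\binom\kappa2$ columns. Identify the $\kappa$ clique positions with distinct pairs $(i,t)$ of a row and a track number. Identify the columns with the pairs of clique positions. Add the following clients.

1. For any two consecutive stations in a row and each $t$, add a client on their four centers with menu $\{(h_t(x),h_t(x)):x\in V(F)\}$.
2. In the column of the positions $(i,t)$ and $(i',t')$, add a client on the centers of the stations in rows $i$ and $i'$, which may coincide. Its menu is $\{(h_t(x),h_{t'}(x')):xx'\in E(F)\}$.

Once it has chosen from its menu, each of these clients acts as two probes. Every track receives at most three probes. Let $B$ be the sum of the values $\beta$ of all stations.

3. For each track $t$ of each station, add $B+1$ clients with sites $p_t,\bar p_t$ and menu $\{h_t(x):x\in V(F)\}$.

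In a labeling of cost at most $B$, the clients of the third kind pay zero, so all tracks are pinned. By Lemma 5.4, the probes of each track then agree. The clients of the first kind make these values constant along each row. Those of the second kind make the values of the $\kappa$ positions pairwise adjacent. Conversely, a clique gives a labeling of cost at most $B$ by the same lemma, with the value 0 on all tracks that represent no position.

Apply Lemma 5.3. The construction takes time $2^{O(m)}|V(F)|^{O(1)}$. All weights are at most $2(B+1)$, and the clients of the third kind alone contribute that many hubs.

For the treewidth, start with a path of bags, each containing $r$ and the centers of two consecutive columns (or of the only column). These bags have at most $4\rho+1$ vertices. After deleting $r$ and all centers, each component has all its neighbors in one such bag. A component is either the gadget of a client with four sites, or a track together with its gadgets of the third kind. The former has treewidth at most five. So does the latter, since deleting the two track ends leaves treewidth at most three. The whole graph thus has treewidth at most $4\rho+6\le\omega$. ∎

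## 6. Conclusions

On metrics of bounded treewidth, the factor $k$ in the exponent of [5] is the price of exact optimization over exponentially spread distances. It leaves the exponent of $n$ if the aspect ratio is polynomial or if an error of $1+\varepsilon$ is allowed. Otherwise it cannot be reduced to $o(k)$, even on trees, without a corresponding algorithm for Clique.

Theorem 5.2 requires treewidth ten, and we do not know whether tree metrics with polynomial weights admit a polynomial-time algorithm for all $k$. We also leave open whether $\varepsilon$ can be removed from the exponent in the first bound of Theorem 4.1, and we have not treated bounded highway dimension.
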